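\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bR}{\mathbf R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bg}{\mathbf g}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}

\title[Smallest Singular Value of Sparse Matrices]
{On the Smallest Singular Value of Sparse Rectangular Random Matrices: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of G\"otze and Tikhomirov on the smallest singular value of a sparse $N\times n$ random matrix with sparsity parameter $p$ and bounded fourth moments. If $n/N$ stays away from $1$, this singular value is at least $c\sqrt{Np}$ outside an event of probability $N{\rm e}^{-cNp}$. No bound on the largest singular value is needed, and $Np$ may be of order $\log N$. The proof adds the rows one at a time and follows a single supermartingale.
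\end{abstract}

\maketitle

\section{Introduction}

The smallest singular value of a dense rectangular random matrix is well understood. Bai and Yin \cite{BY} found its limit. Litvak, Pajor, Rudelson and Tomczak-Jaegermann \cite{LPRT} and Rudelson and Vershynin \cite{RV} obtained non-asymptotic bounds by means of nets on the sphere. Nets are much harder to use when each entry of an $N\times n$ matrix is kept only with a small probability $p$. A coordinate vector is then annihilated with probability about ${\rm e}^{-Np}$, which is far too large for a union bound over exponentially many points.

G\"otze and Tikhomirov \cite{GT} studied the sparse case for $n/N\to y_0<1$ and $Np\ge B\log^2N$. Their main result, \cite[Theorem~1.2]{GT}, bounds the smallest singular value from below by a multiple of $\sqrt{Np}$, assuming four moments, on the event that the operator norm is $O(\sqrt{Np})$. Their argument splits the sphere into up to $O(\log N/\log\log N)$ classes of vectors, each with its own net and small ball estimate.

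Other methods are available under additional assumptions. For bounded entries the sharp constant $1-\sqrt{y_0}$ was obtained by Brailovskaya and van Handel \cite{BvH} from a universality principle, for $Np\gg\log^4N$. Dumitriu and Zhu \cite{DZ} reached $Np\gg\log N$ by using the Ihara--Bass formula and the moment method for a non-backtracking matrix. Tropp's Gaussian comparison theorems \cite{Tropp1,Tropp2} require only four moments of the entries. They rest on Stahl's theorem, and the comparison matrix has lower edge $1-2\sqrt{y_0}$, so that their direct application is limited to $y_0<1/4$.

We prove a stronger form of \cite[Theorem~1.2]{GT}, for all $y_0<1$, from the Sherman--Morrison formula and the Cauchy--Schwarz inequality. The proof needs no nets, small ball estimates, truncation, path counting or concentration inequalities, and it quotes no result on random matrices.

Let $1\le n<N$ and $0<p\le1$. For $1\le j\le N$ and $1\le k\le n$, let $X_{jk}$ be real random variables and let $\xi_{jk}$ be Bernoulli variables with mean $p$, all of them independent. Both $p$ and the laws of the $X_{jk}$ may depend on $N$, and these laws need not be identical. We write $s_1\ge\dots\ge s_n$ for the singular values of
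\[
\bX=(\xi_{jk}X_{jk})_{1\le j\le N,\,1\le k\le n}.
\]

\begin{thm}\label{main}
Suppose that for all $j,k$
\begin{equation}\label{moments}
\E X_{jk}=0,\qquad \E X_{jk}^2=1,\qquad \E X_{jk}^4\le\mu_4<\infty,
\end{equation}
and that $n\le(1-\varepsilon)N$ for some $\varepsilon\in(0,1)$. Then
\begin{equation}\label{bound}
\Pr\Big\{s_n\le\frac{\varepsilon}{50}\sqrt{Np}\Big\}
\le N\exp\Big\{-\frac{\varepsilon^3Np}{10^5\mu_4}\Big\}.
\end{equation}
\end{thm}

The theorem of G\"otze and Tikhomirov is contained in the next statement.

\begin{cor}\label{GTcor}
Assume \eqref{moments}. Let $n/N\to y_0<1$ and $Np\ge B\log^2N$ with $B>0$. Then there is $\tau_0>0$ such that for all $\tau\le\tau_0$, $Q\ge1$ and $K>0$
\[
\Pr\{s_n\le\tau\sqrt{Np}\}\le CN^{-Q}+\Pr\{s_1>K\sqrt{Np}\},
\]
and the inequality remains true without its last term. Here $\tau_0$ depends only on $\sup_N n/N$, and $C$ depends only on this supremum and on $Q,\mu_4,B$.
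\end{cor}

\begin{proof}
Since $n<N$ and $y_0<1$, the number $\varepsilon=1-\sup_N n/N$ is positive. Take $\tau_0=\varepsilon/50$ and $b=10^{-5}\varepsilon^3B/\mu_4$. The right side of \eqref{bound} is at most
\[
N{\rm e}^{-b\log^2N}\le{\rm e}^{(Q+1)^2/(4b)}N^{-Q}.\qedhere
\]
\end{proof}

\begin{rem}
Theorem \ref{main} gives the bound $N^{-Q}$ as soon as $Np$ exceeds a large multiple of $\log N$. This order cannot be lowered, since each column vanishes with probability at least $(1-p)^N$. The threshold in \eqref{bound} has the same order in $\varepsilon$ as the Bai--Yin value $1-\sqrt{1-\varepsilon}$, but we do not obtain the sharp constant. The estimate for $s_1$ in \cite[Theorem~1.1]{GT} is neither used nor reproved here.
\end{rem}

\section{Smallest singular value}

We add the rows one by one and keep a barrier below the spectrum. This scheme is due to Batson, Spielman and Srivastava \cite{BSS}. Srivastava and Vershynin \cite{SV} applied it to random matrices, and it was developed further in \cite{Yaskov,CT,WL}. The way we bound the mean of a ratio in \eqref{ratio} follows Yaskov \cite{Yaskov}. In these papers the barrier is governed by the trace of the resolvent. For sparse rows the trace does not suffice, because the diagonal entries of the resolvent enter the fourth moments with the large weight $1/p$.

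Our observation is that the barrier can be moved deterministically so that a high power of \emph{every} quadratic form of the resolvent decreases in mean. Coordinate vectors then control the diagonal entries, and a Gaussian vector controls both the trace and the norm. Related ideas occur elsewhere. Von Soosten and Warzel \cite{SW} move the spectral parameter to cancel the drift of resolvent entries, traces of high powers of resolvents are used in \cite{BvH,WLZ}, and Oliveira \cite{Oliveira} replaces nets by Gaussian averaging.

We write $\|\cdot\|_2$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\preceq$ for the semidefinite order. Put $\kappa=\mu_4/p\ge1$. Throughout, $\bz=(z_1,\dots,z_n)^*$ is a random vector with independent coordinates such that
\begin{equation}\label{z}
\E z_k=0,\qquad \E z_k^2=1,\qquad \E z_k^4\le\kappa.
\end{equation}
Every row of $p^{-1/2}\bX$ has these properties. An integer $q\ge1$ and a real number $\varphi\ge2$ will be chosen at the end.

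\subsection{Quadratic forms of the resolvent}

For a positive definite $n\times n$ matrix $\bG$ let
\[
S(\bG)=\Tr\bG+5q\|\bG\|+2q\kappa\max_kG_{kk}.
\]
This function is positively homogeneous and increasing with respect to $\preceq$.

\begin{lem}\label{step}
Let $\bM$ be a non-random positive definite matrix, let $\bG=\bM^{-1}$, and let $\delta>0$ satisfy
\begin{equation}\label{speed}
\delta\big(1+\|\bG\|+S(\bG)\big)\le1.
\end{equation}
Then $\bM-\delta\bI$ is positive definite, and for every $\bv\in\mathbb R^n$
\[
\E\big(\bv^*(\bM-\delta\bI+\bz\bz^*)^{-1}\bv\big)^q\le(\bv^*\bG\bv)^q.
\]
\end{lem}

\begin{proof}
Since $\delta\|\bG\|<1$, the matrix $\bM-\delta\bI$ is positive definite. Its inverse $\bR$ commutes with $\bG$, and $\bG\preceq\bR\preceq(1-\delta\|\bG\|)^{-1}\bG$. By \eqref{speed} we have $\delta S(\bG)\le(1-\delta)(1-\delta\|\bG\|)$, and therefore
\begin{equation}\label{speedR}
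\delta\big(1+S(\bR)\big)\le1.
\end{equation}
We may assume that $\bv\ne0$. Put $a=\bv^*\bR\bv$ and $\bx=a^{-1/2}\bR\bv$. The Cauchy--Schwarz inequality for the form $\bR$ says that $\bx\bx^*\preceq\bR$. In particular $\|\bx\|_2^2\le\|\bR\|\le1/\delta$.

We first consider the shift by $\delta$. From $\bG=\bR-\delta\bR\bG\succeq\bR-\delta\bR^2$ and Bernoulli's inequality we get
\begin{equation}\label{shift}
(\bv^*\bG\bv)^q\ge a^q\big(1-\delta\|\bx\|_2^2\big)^q\ge a^q\big(1-q\delta\|\bx\|_2^2\big).
\end{equation}

Next we add $\bz\bz^*$. By the Sherman--Morrison formula,
\[
\bv^*(\bR^{-1}+\bz\bz^*)^{-1}\bv=a-\frac{(\bv^*\bR\bz)^2}{1+\bz^*\bR\bz}=a(1-u),
\qquad u=\frac{(\bx^*\bz)^2}{1+\bz^*\bR\bz}\in[0,1).
\]
With $\bH=\bR+q\bx\bx^*$ we have
\begin{equation}\label{power}
(1-u)^q\le\frac1{(1+u)^q}\le\frac1{1+qu}=1-\frac{q(\bx^*\bz)^2}{1+\bz^*\bH\bz}.
\end{equation}
Note that $\Tr\bH\le\Tr\bR+q\|\bR\|$ and $0\preceq\bH\preceq2q\bR$. Expanding the product and using \eqref{z}, we find
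\begin{align*}
\E\big[(\bx^*\bz)^2\,\bz^*\bH\bz\big]
&=\|\bx\|_2^2\Tr\bH+2\bx^*\bH\bx+\sum_{k=1}^n(\E z_k^4-3)x_k^2H_{kk}\\
&\le\|\bx\|_2^2\,S(\bR).
\end{align*}
Since $\E(\bx^*\bz)^2=\|\bx\|_2^2$, the Cauchy--Schwarz inequality and \eqref{speedR} give
\begin{equation}\label{ratio}
\E\frac{(\bx^*\bz)^2}{1+\bz^*\bH\bz}
\ge\frac{\|\bx\|_2^4}{\E\big[(\bx^*\bz)^2(1+\bz^*\bH\bz)\big]}
\ge\frac{\|\bx\|_2^2}{1+S(\bR)}\ge\delta\|\bx\|_2^2.
\end{equation}
Combining \eqref{power}, \eqref{ratio} and \eqref{shift}, we obtain
\[
a^q\E(1-u)^q\le a^q\big(1-q\delta\|\bx\|_2^2\big)\le(\bv^*\bG\bv)^q.\qedhere
\]
\end{proof}

\subsection{The potential}

Let $\bg$ be a standard Gaussian vector in $\mathbb R^n$, and let $\E_{\bg}$ denote integration over $\bg$ alone. For a positive definite matrix $\bM$ with inverse $\bG$ put
\[
\Phi(\bM)=\varphi^{-q}\E_{\bg}(\bg^*\bG\bg)^q+\sum_{k=1}^n(2q\kappa G_{kk})^q,
\qquad V(\bM)=\min\{1,\Phi(\bM)\}.
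\]
For all other symmetric matrices put $V(\bM)=1$.

\begin{lem}\label{super}
Let $\bM$ be a non-random symmetric matrix. The inequality
\[
\E V(\bM-\delta\bI+\bz\bz^*)\le V(\bM)
\]
holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\delta=1/(\varphi+3)$ and $\bM\succeq6q\bI$;
\item[(b)] $\delta=1/(20\varphi)$.
\end{enumerate}
\end{lem}

\begin{proof}
There is nothing to prove if $V(\bM)=1$. Let therefore $\bM$ be positive definite with $\Phi(\bM)<1$. Jensen's inequality gives $\E_{\bg}(\bg^*\bG\bg)^q\ge(\Tr\bG)^q$. Keeping only the largest eigenvalue of $\bG$, we also get
\[
\E_{\bg}(\bg^*\bG\bg)^q\ge(2q-1)!!\,\|\bG\|^q\ge q!\,\|\bG\|^q\ge(q\|\bG\|/3)^q.
\]
Hence $\Phi(\bM)<1$ implies
\[
\Tr\bG\le\varphi,\qquad q\|\bG\|\le3\varphi,\qquad 2q\kappa\max_kG_{kk}\le1,
\]
and so
\[
1+\|\bG\|+S(\bG)\le\varphi+2+6q\|\bG\|.
\]
The right side is at most $\varphi+3$ if $\bM\succeq6q\bI$, and it never exceeds $19\varphi+2\le20\varphi$. Thus \eqref{speed} holds in both cases. Apply Lemma \ref{step} to the coordinate vectors and to each value of $\bg$. Summing and integrating, we obtain $\E\Phi(\bM-\delta\bI+\bz\bz^*)\le\Phi(\bM)=V(\bM)$. Since $V\le\Phi$, the lemma follows.
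\end{proof}

Case (a) lets the barrier move fast while it is negative, so that it comes close to zero with a fixed fraction of the rows still unused. Case (b) then carries it past zero.

\begin{proof}[Proof of Theorem \ref{main}]
Choose
\[
\varphi=\frac{12}{\varepsilon},\qquad
q=\Big\lfloor\frac{\varepsilon^2N}{10^4\kappa}\Big\rfloor,\qquad
m=\Big\lceil\Big(1-\frac\varepsilon2\Big)N\Big\rceil.
\]
If $q=0$, the right side of \eqref{bound} is at least $2{\rm e}^{-1/10}>1$. So let $q\ge1$. Then $\varepsilon N\ge4$, and we have
\begin{equation}\label{param}
q\ge\frac{\varepsilon^2N}{2\cdot10^4\kappa},\qquad
N-m\ge\frac{\varepsilon N}4,\qquad
n\le\Big(1-\frac\varepsilon2\Big)m.
\end{equation}
Let $\bz_1^*,\dots,\bz_N^*$ be the rows of $p^{-1/2}\bX$. For $0\le j\le N$ define
\[
\bM_j=\sum_{i=1}^j\bz_i\bz_i^*-\ell_j\bI,\qquad
\ell_j=-6q+
\begin{cases}
(j-m)/(\varphi+3),& j\le m,\\
(j-m)/(20\varphi),& j\ge m.
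\end{cases}
\]
For $j<m$ we have $\bM_j\succeq6q\bI$, because $\ell_j\le-6q$. Conditionally on $\bz_1,\dots,\bz_j$, apply Lemma \ref{super} to $\bM_j$ and $\bz_{j+1}$, using case (a) for $j<m$ and case (b) for $m\le j<N$. It shows that $V(\bM_j)$ is a supermartingale.

By \eqref{param} and $\kappa\ge1$, the last position of the barrier satisfies
\[
\ell_N\ge\Big(\frac1{960}-\frac6{10^4}\Big)\varepsilon^2N\ge\frac{\varepsilon^2N}{2500}.
\]
If $s_n\le\frac{\varepsilon}{50}\sqrt{Np}$, then $\bM_N=p^{-1}\bX^*\bX-\ell_N\bI$ is not positive definite, and $V(\bM_N)=1$. Consequently
\begin{equation}\label{final}
\Pr\Big\{s_n\le\frac{\varepsilon}{50}\sqrt{Np}\Big\}\le\E V(\bM_N)\le V(\bM_0).
\end{equation}

It remains to evaluate the potential at $\bM_0=t\bI$, where $t=6q+m/(\varphi+3)$. Since $m\ge N/2$ and $\varphi+3\le15/\varepsilon$, we have $t\ge\varepsilon N/30\ge4q\kappa$. Moreover, by \eqref{param},
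\[
\Big(1-\frac\varepsilon4\Big)\varphi t\ge2q+\frac{1-\varepsilon/4}{1+\varepsilon/4}\,m
\ge2q+\Big(1-\frac\varepsilon2\Big)m\ge2q+n.
\]
As $\E\|\bg\|_2^{2q}=n(n+2)\cdots(n+2q-2)\le(n+2q)^q$, it follows that
\[
V(\bM_0)\le\Big(\frac{n+2q}{\varphi t}\Big)^q+n\Big(\frac{2q\kappa}t\Big)^q
\le\Big(1-\frac\varepsilon4\Big)^q+n2^{-q}\le N{\rm e}^{-\varepsilon q/4}.
\]
Together with \eqref{final} and the lower bound for $q$ in \eqref{param}, this proves \eqref{bound}.
\end{proof}

\end{document}
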